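\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz,microtype}
\usepackage[font=small,labelfont=bf]{caption}
\usepackage[colorlinks=true,linkcolor=blue!45!black,citecolor=blue!45!black]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\title{A cube with twelve fins: a short proof that\\the hot spots conjecture fails for starlike domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Atar and Burdzy recently found a starlike Lipschitz domain in $\R^3$ with a simple first positive Neumann eigenvalue and an eigenfunction that is largest only at the origin. We give a short proof of their theorem. The domain is an explicit polyhedron, a cube with a thin fin along each edge. Its first nonconstant eigenfunction has all the symmetries of the cube and is monotone in each coordinate on a fundamental domain. No homogenization or approximation of domains is needed.
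\end{abstract}

\section{Introduction}\label{intro}

The purpose of this note is to reprove the following theorem of Atar and Burdzy \cite{ABstar}.

\begin{theorem}\label{main}
Some bounded Lipschitz domain $\Omega\subset\R^3$ is starlike about $0$ and has these properties. Its first positive Neumann eigenvalue is simple, and the eigenspace is spanned by a function $u$ that is continuous on $\overline\Omega$ and satisfies
\begin{equation}\label{exact}
u(0)>u(x)\qquad\text{for all }x\in\overline\Omega\setminus\{0\}.
\end{equation}
Consequently $u(0)>\max_{\partial\Omega}u$.
\end{theorem}

According to the hot spots conjecture of Rauch \cite{Rauch}, such an interior maximum should not occur. Planar counterexamples, all with holes, are due to Burdzy and Werner \cite{BW}, Bass and Burdzy \cite{BassBurdzy}, and Burdzy \cite{OneHole}. De Dios Pont \cite{dDP} found convex ones in high dimensions, and de Dios Pont, Hsu and Taylor \cite{DHT} comment on examples homeomorphic to a ball. The proof of Theorem~\ref{main} in \cite{ABstar} attaches an increasingly fine network of radial walls to a ball. It uses uniform extension operators, periodic unfolding and a uniform Moser iteration to compare the eigenfunction with a radial limit. We keep the idea of a core joined to a connected system of thin walls, and the final use of the Hessian at the origin.

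On the positive side, Ba\~nuelos and Burdzy \cite{BB} and Atar and Burdzy \cite{ABlip} proved the conjecture for classes of planar domains by showing that eigenfunctions are monotone. Atar \cite{Atar} obtained monotone eigenfunctions in any dimension from wedges that are preserved by coupled reflecting Brownian motions. Kennedy and Rohleder \cite{KR} treated higher-dimensional lip domains variationally, under an exterior ball condition. Our fundamental domain is a lip domain in their sense, but it has a re-entrant edge. Lemma~\ref{monotone} below is a version of Atar's principle in which the wedge is an orthant. We prove it directly, using the familiar order-preserving coupling of Markov chains on a lattice (see, for example, \cite{PW}).

The overall plan is that of Burdzy and Werner \cite{BW}. They produced a small eigenvalue by a logarithmic cutoff, and located the maximum by monotonicity on a fundamental domain of a reflection group. Our main observation is that, for the symmetry group of the cube, this plan can be carried out on a starlike polyhedron, with every step elementary.

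\subsection{Notation}

All functions are real, domains are open and connected, and $e_1,e_2,e_3$ is the standard basis. The coordinatewise maximum and minimum of two points are $x\vee y$ and $x\wedge y$. A domain is \emph{starlike about $0$} if it contains the segment from $0$ to each of its points. It is \emph{Lipschitz} if, near each boundary point, it is the region below a Lipschitz graph in some orthogonal coordinates.

The Neumann eigenvalues $0=\lambda_0(U)<\lambda_1(U)\le\lambda_2(U)\le\cdots$ of a bounded Lipschitz domain $U$, repeated by multiplicity, and the eigenfunctions $u\in H^1(U)\setminus\{0\}$ are defined by
\begin{equation}\label{weak}
\int_U\nabla u\cdot\nabla w=\lambda\int_U uw\qquad(w\in H^1(U)).
\end{equation}
We take for granted the eigenfunction expansion, the Rayleigh principle, interior smoothness of eigenfunctions, and the density in $H^1(U)$ of restrictions of functions in $C^\infty(\R^3)$. We also use the standard fact that Neumann eigenfunctions of a bounded Lipschitz domain extend continuously to its closure. This is \cite[Proposition~3.6]{Nittka} for the operator $-\Delta-\lambda$ with zero data.

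\subsection{Outline and organization}

The symmetry planes of the cube cut $\Omega$ into $48$ copies of a polyhedron $D$. Thin fins make $\lambda_1(\Omega)$ small, and an eigenfunction with a small eigenvalue must be the same on all copies. Since $D$ is closed under $\vee$ and $\wedge$, its first nonconstant eigenfunction is monotone. Hence it is largest at the vertex $0$ of $D$, which is an interior point of $\Omega$.

We construct $\Omega$ and $D$ in Section~\ref{construction} and relate their eigenvalue problems in Section~\ref{reduced}. Five lemmas are stated in Section~\ref{auxiliary}, applied in Section~\ref{proof}, and proved in Section~\ref{proofs}.

\section{Construction of the domain}\label{construction}

\subsection{Parameters}

Making no attempt to optimize constants, we fix
\[
L=10^8,\qquad \rho=\tfrac12e^{-L},\qquad \eps=\rho^3.
\]

\subsection{The cube and its fins}

For $x\in\R^3$, let $x^*=(x_1^*,x_2^*,x_3^*)$ list $|x_1|,|x_2|,|x_3|$ in nonincreasing order. Define
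\begin{equation}\label{domain}
\Omega=(-\rho,\rho)^3\cup\big\{x\in(-1,1)^3:\ x_1^*-x_2^*<\eps\big\}.
\end{equation}
The second set is a thickening of the twelve triangles that join $0$ to the edges of $[-1,1]^3$. These are the fins. They meet in threes along the space diagonals.

\subsection{The fundamental domain}

Let $G$ be the group of the $48$ signed permutations of the coordinates. It preserves $\Omega$, and it is generated by the reflections in the three planes
\begin{equation}\label{mirrors}
\{x_3=0\},\qquad\{x_3=x_2\},\qquad\{x_2=x_1\}.
\end{equation}
Put $D=\Omega\cap\{0<x_3<x_2<x_1\}$. Explicitly,
\begin{equation}\label{chamber}
D=\{x:\ 0<x_3<x_2<x_1<h(x_2)\},\qquad h(s)=\min\{1,\max\{\rho,s+\eps\}\}.
\end{equation}
The function $h$ is nondecreasing. The sets $gD$, $g\in G$, are disjoint, and they cover $\Omega$ outside finitely many planes. See Figure~\ref{fig}.

\begin{figure}[!htbp]
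\centering
\begin{tikzpicture}[scale=2.1]
\filldraw[fill=blue!12] (.35,.27)--(1,.92)--(1,1)--(.92,1)--(.27,.35)--(-.27,.35)--(-.92,1)--(-1,1)--(-1,.92)--(-.35,.27)--(-.35,-.27)--(-1,-.92)--(-1,-1)--(-.92,-1)--(-.27,-.35)--(.27,-.35)--(.92,-1)--(1,-1)--(1,-.92)--(.35,-.27)--cycle;
\filldraw[fill=blue!50] (0,0)--(.35,0)--(.35,.27)--(1,.92)--(1,1)--cycle;
\draw[->] (0,0)--(1.2,0) node[right] {$x_1$};
\draw[->] (0,0)--(0,1.05) node[above] {$x_2$};
\node[below right] at (.35,0) {$\rho$};
\draw (1,.02)--(1,-.02) node[below] {$1$};
\end{tikzpicture}
\caption{The section of $\Omega$ by the plane $x_3=0$, not to scale. The polyhedron $D$ lies over the dark region, at heights $0<x_3<x_2$.}
\label{fig}
\end{figure}

\section{The reduced eigenvalue problem}\label{reduced}

Call a function $w$ on $\Omega$ \emph{invariant} if $w\circ g=w$ for all $g\in G$, and write $\bar w=\frac1{48}\sum_g w\circ g$. Both $\Omega$ and $D$ are Lipschitz, by Lemma~\ref{geom} below. For $v\in C^\infty(\R^3)$, the function $x\mapsto v(x^*)$ is invariant and Lipschitz on $\Omega$, with $H^1(\Omega)$ norm $\sqrt{48}\,\|v\|_{H^1(D)}$. By density, restriction to $D$ is a bijection from the invariant functions in $H^1(\Omega)$ onto $H^1(D)$.

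If $u$ is invariant, neither side of \eqref{weak} on $\Omega$ changes when $w$ is replaced by $\bar w$. Each side is then $48$ times the corresponding integral over $D$. Thus \emph{restriction identifies the invariant eigenfunctions of $\Omega$ with the eigenfunctions of $D$, and it preserves eigenvalues}. In particular, $\lambda_1(\Omega)\le\lambda_1(D)$.

\section{Auxiliary results}\label{auxiliary}

\begin{lemma}[Geometry]\label{geom}
The sets $\Omega$ and $D$ are bounded Lipschitz domains, and $\Omega$ is starlike about $0$. If $x,y\in D$, then $x\vee y\in D$ and $x\wedge y\in D$.
\end{lemma}

\begin{lemma}[A small eigenvalue]\label{small}
We have $\lambda_1(D)\le12/L<10^{-6}$.
\end{lemma}

\begin{lemma}[A spectral gap]\label{gap}
We have $\lambda_2(D)\ge1/9$.
\end{lemma}

\begin{lemma}[Symmetry]\label{symmetry}
Every eigenfunction of $\Omega$ with eigenvalue $\lambda<10^{-6}$ is invariant.
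\end{lemma}

\begin{lemma}[Monotonicity]\label{monotone}
There is an eigenfunction $u$ for $\lambda_1(D)$ with $\partial_iu\le0$ in $D$ for $i=1,2,3$.
\end{lemma}

\section{Proof of the main theorem}\label{proof}

By Lemma~\ref{geom}, the domain \eqref{domain} has the required geometric properties. Write $\lambda=\lambda_1(\Omega)$.

\subsection{The eigenvalue is simple}

Section~\ref{reduced} and Lemma~\ref{small} give $\lambda\le\lambda_1(D)<10^{-6}$. By Lemma~\ref{symmetry}, all eigenfunctions for $\lambda$ are invariant. Hence $\lambda=\lambda_1(D)$, and restriction identifies the two eigenspaces. They have dimension one, because $\lambda_1(D)<\lambda_2(D)$ by Lemma~\ref{gap}.

\subsection{The eigenfunction decreases along rays}

Let $u\in C(\overline\Omega)\cap C^\infty(\Omega)$ be the invariant extension of the eigenfunction in Lemma~\ref{monotone}. The function $x\cdot\nabla u(x)$ is continuous, invariant and nonpositive on $D$, so it is nonpositive on $\Omega$. By starlikeness and continuity,
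\begin{equation}\label{rays}
u(x)\le u(rx)\qquad(x\in\overline\Omega,\ 0\le r\le1).
\end{equation}
Thus $u(0)=\max u$. This number is positive, since $u\ne0$ and $\int_\Omega u=0$.

\subsection{The maximum is attained only at the origin}

Invariance under sign changes gives $\partial_iu(0)=0$, and $\partial_i\partial_ju(0)=0$ for $i\ne j$. Invariance under permutations gives $\partial_i^2u(0)=\frac13\Delta u(0)=-\frac\lambda3u(0)<0$. So $0$ is a strict local maximum. For $x\in\overline\Omega\setminus\{0\}$ and small $r>0$, \eqref{rays} now yields $u(x)\le u(rx)<u(0)$, which is \eqref{exact}. The last assertion of the theorem follows because $\partial\Omega$ is compact and does not contain $0$.\qed

\section{Proofs of the auxiliary results}\label{proofs}

In this section $\|\cdot\|$ is the norm of $L^2(D)$.

\subsection{Proof of Lemma~\ref{geom}}

Let $U$ be a finite union of bounded open convex sets $C_k$ with a common point, which we take as the origin. Then $U$ is starlike about that point. It is also Lipschitz. Indeed, given $p\in\partial U$, choose orthogonal coordinates $(y,z)\in\R^2\times\R$ in which $p=(0,|p|)$. In a thin half-cylinder $\{|y|<r,\ z>0\}$, each $C_k$ is given by $z<\phi_k(y)$, where $\phi_k$ is concave and hence locally Lipschitz. There $U$ is given by $z<\max_k\phi_k(y)$.

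Both of our domains are of this kind. First, $D=A\cup B$, where the convex sets
\begin{equation}\label{AB}
A=\{0<x_3<x_2<x_1<\rho\},\qquad B=\{0<x_3<x_2<x_1<\min(1,x_2+\eps)\}
\end{equation}
both contain $\frac\eps4(3,2,1)$. Next, the convex set
\[
P=\{x\in(-1,1)^3:\ |x_1-x_2|<\eps,\ |x_3|<\min(x_1,x_2)+\eps\}
\]
contains $0$. If $x\in P$, then for each $i$ there is $j\ne i$ with $|x_i|<|x_j|+\eps$, so $x$ lies in the second set in \eqref{domain}. Conversely, $x^*\in P$ for every $x$ in that set. Hence $\Omega=(-\rho,\rho)^3\cup\bigcup_{g\in G}gP$.

Finally, every inequality in \eqref{chamber} has the form $a(x_i)<b(x_j)$ with $a$ and $b$ nondecreasing. Nondecreasing functions commute with $\max$ and $\min$. So if such an inequality holds at $x$ and at $y$, it holds at $x\vee y$ and at $x\wedge y$.\qed

\subsection{Proof of Lemma~\ref{small}}

For $\rho<r<1$, the section $D\cap\{x_1=r\}$ has area $\int_{r-\eps}^rs\,ds$. This is at most $\eps r$, and it is at least $\eps/3$ when $r>1/2$. Thus $D\cap\{x_1>1/2\}$ has volume at least $\eps/6$. The set $D\cap\{x_1<\rho\}$ has volume $\rho^3/6=\eps/6$.

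Let $\varphi=0$ for $x_1<\rho$, $\varphi=1$ for $x_1>1/2$, and $\varphi=L^{-1}\log(x_1/\rho)$ in between. This function is Lipschitz. If $c$ is its mean over $D$, then
\[
\|\nabla\varphi\|^2\le\int_\rho^{1/2}\frac{\eps r}{L^2r^2}\,dr=\frac\eps L,
\qquad
\|\varphi-c\|^2\ge\frac\eps6\big(c^2+(1-c)^2\big)\ge\frac\eps{12}.
\]
The Rayleigh principle gives $\lambda_1(D)\le12/L$.\qed

\subsection{Proof of Lemma~\ref{gap}}

Take orthonormal eigenfunctions for $\lambda_0(D),\lambda_1(D),\lambda_2(D)$. Some nonzero linear combination $v$ of them has mean zero on both sets in \eqref{AB}. Each $C\in\{A,B\}$ is convex, with diameter at most $\sqrt3$. The usual proof of Poincar\'e's inequality on a convex set gives
\begin{align*}
\int_Cv^2&=\frac1{2|C|}\int_C\int_C|v(x)-v(y)|^2\,dx\,dy
\le\frac3{|C|}\int_{1/2}^1\int_C\int_C|\nabla v(sx+(1-s)y)|^2\,dx\,dy\,ds\\
&\le3\int_{1/2}^1\frac{ds}{s^3}\int_C|\nabla v|^2=\frac92\int_C|\nabla v|^2.
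\end{align*}
Here the symmetry between $x$ and $y$ was used to restrict to $s\ge1/2$. Adding the two estimates, we get $\|v\|^2\le9\|\nabla v\|^2\le9\lambda_2(D)\|v\|^2$.\qed

\subsection{Proof of Lemma~\ref{symmetry}}

Let $x\in D$. By \eqref{chamber}, the line through $x$ parallel to $e_3$ meets $D$ in an interval with endpoints $(x_1,x_2,0)$ and $(x_1,x_2,x_2)$. Since $h$ is nondecreasing, the line parallel to $e_2$ meets $D$ in an interval with upper endpoint $(x_1,x_1,x_3)$. These three points belong to $\Omega$, and they lie on the three planes \eqref{mirrors}, respectively. Both intervals have length at most $1$. Integrating along them and using the Cauchy--Schwarz inequality, we obtain
\begin{equation}\label{friedrichs}
\|w\|\le\|\nabla w\|
\end{equation}
for every $w\in C^1(\Omega)$ that vanishes on one of the planes \eqref{mirrors}.

Suppose that an eigenfunction $u$ with eigenvalue $\lambda$ is not invariant. Replacing it by a multiple of $u-\bar u$, we may assume that $\bar u=0$ and $\int_\Omega u^2=1$. Put $u_g=u\circ g$, so that $\|\nabla u_g\|\le\sqrt\lambda$. If $\sigma$ is the reflection in one of the planes \eqref{mirrors}, then $u_g-u_{g\sigma}$ vanishes on that plane. By \eqref{friedrichs},
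\[
\|u_g-u_{g\sigma}\|\le2\sqrt\lambda.
\]
The three reflections generate $G$, so any $g,k\in G$ are joined by at most $47$ such steps, and $\|u_g-u_k\|\le94\sqrt\lambda$. Averaging over $k$ and using $\bar u=0$ gives $\|u_g\|\le94\sqrt\lambda$. Therefore
\[
1=\sum_{g\in G}\|u_g\|^2\le48\cdot94^2\,\lambda,
\]
which forces $\lambda>10^{-6}$.\qed

\subsection{Proof of Lemma~\ref{monotone}}

For $f\in L^2(D)$, let $Rf$ be the unique $v\in H^1(D)$ with
\begin{equation}\label{resolvent}
\int_D(vw+\nabla v\cdot\nabla w)=\int_Dfw\qquad(w\in H^1(D)).
\end{equation}
We approximate the resolvent $R$ by finite differences in a way that preserves monotonicity.

\paragraph{1. A monotone difference scheme.}
Fix $t>0$, and write $x\preceq y$ if every coordinate of $(y-x)/t$ is a nonnegative integer. For each of the six vectors $e=\pm e_i$, define $T_e:D\to D$ by
\[
T_ex=\begin{cases}x+te,&\text{if }x+te\in D,\\ x,&\text{otherwise.}\end{cases}
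\]
These maps preserve $\preceq$. To see this, let $x\preceq y$ in $D$ and $e=e_i$. If $T_ex=x$ or $x_i<y_i$, then $T_ex\preceq y\preceq T_ey$. Otherwise $x+te_i\in D$ and $x_i=y_i$, so Lemma~\ref{geom} gives
\[
y+te_i=(x+te_i)\vee y\in D.
\]
Then both points move by $te_i$, and again $T_ex\preceq T_ey$. For $e=-e_i$, reverse the order and use $\wedge$.

Given a bounded Borel function $f$ on $D$, the map $v\mapsto(t^2f+\sum_ev\circ T_e)/(t^2+6)$ is a contraction of the bounded Borel functions in the supremum norm. Let $R_tf$ be its fixed point. Iterating from $v=0$ shows that if $f$ is nondecreasing for $\preceq$, then so is $R_tf$.

\paragraph{2. Passage to the limit.}
Put $\partial_i^tv=(v\circ T_{e_i}-v)/t$ and $\nabla^t=(\partial_1^t,\partial_2^t,\partial_3^t)$. The function $v=R_tf$ solves $v+t^{-2}\sum_e(v-v\circ T_e)=f$. Multiply by a bounded Borel function $w$, integrate, and translate by $te_i$ in the term with $e=-e_i$. The result is
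\begin{equation}\label{discrete}
\int_D(vw+\nabla^tv\cdot\nabla^tw)=\int_Dfw.
\end{equation}
Let $t\to0$ along a sequence, and write $\wto$ for weak convergence in $L^2(D)$. We claim that, for bounded Borel functions $f_t$ and $f\in L^2(D)$,
\begin{equation}\label{limit}
f_t\wto f\quad\Longrightarrow\quad R_tf_t\wto Rf\quad\text{and}\quad\nabla^tR_tf_t\wto\nabla Rf.
\end{equation}
Set $v_t=R_tf_t$. Taking $w=v_t$ in \eqref{discrete} gives $\|v_t\|^2+\|\nabla^tv_t\|^2\le\|f_t\|^2$, which is bounded. It therefore suffices to identify the limits along any subsequence for which $v_t\wto v$ and $\nabla^tv_t\wto\xi$. For $w\in C_c^\infty(D)$ and small $t$,
\[
\int_D(\partial_i^tv_t)\,w=\int_Dv_t(x)\,\frac{w(x-te_i)-w(x)}t\,dx\longrightarrow-\int_Dv\,\partial_iw.
\]
Hence $v\in H^1(D)$ and $\xi=\nabla v$. For $w\in C^\infty(\R^3)$, we have $\nabla^tw\to\nabla w$ pointwise and boundedly on $D$, and so strongly in $L^2(D)$. Thus \eqref{discrete} passes to the limit and gives \eqref{resolvent} for these $w$. They are dense in $H^1(D)$, so $v=Rf$. This proves \eqref{limit}.

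\paragraph{3. A monotone eigenfunction.}
Let $\Pi$ be the orthogonal projection of $L^2(D)$ onto the eigenspace of $\lambda_1(D)$. Polynomials are dense in $L^2(D)$, so $\Pi p\ne0$ for some polynomial $p$. Put $q=M(x_1+x_2+x_3)$, with $M>0$ so large that $p+q$ is nondecreasing in each coordinate on $[0,1]^3$. At least one of $q$ and $p+q$ has a nonzero projection. Subtract its mean over $D$ and call the result $f$. Then $\Pi f\ne0$, $\int_Df=0$, and $f$ is nondecreasing for $\preceq$, whatever the value of $t$.

By Step~1, $\partial_i^tR_t^nf\ge0$ for all $n\ge1$. By \eqref{limit} and induction on $n$, we have $R_t^nf\wto R^nf$ and $\partial_i^tR_t^nf\wto\partial_iR^nf$. Hence $\partial_iR^nf\ge0$. Finally, $R$ acts on the eigenspace of $\lambda_k(D)$ as multiplication by $(1+\lambda_k(D))^{-1}$. Since $f$ has mean zero,
\[
(1+\lambda_1(D))^nR^nf\longrightarrow\Pi f\quad\text{in }L^2(D)\text{ as }n\to\infty.
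\]
So $\partial_i\Pi f\ge0$ in the sense of distributions, and pointwise because $\Pi f$ is smooth in $D$. Take $u=-\Pi f$.\qed

\end{document}
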